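\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irrl}{\operatorname{Irr}_{\ell'}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\N}{\mathrm N}
\newcommand{\Cent}{\mathrm C}
\newcommand{\Zent}{\mathrm Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lang}{\mathcal L}
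\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A short proof of the McKay--Navarro\\ equivariance condition in type $\mathrm A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor proved that $\SL_n(q)$ and
$\SU_n(q)$ satisfy the equivariance part of the inductive McKay--Navarro
condition at odd primes not dividing $q$. Their proof depends on local results
of Petschick and Sp\"ath. We give a short proof that includes the local side.
The main step is a multiplicity one property of wreath products, which holds
because a product of Schur polynomials has leading coefficient $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a Sylow $\ell$-subgroup of a finite group $G$, and let $\Irrl(G)$ be
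the set of irreducible characters of degree prime to $\ell$. The McKay
conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS26}, states that
$|\Irrl(G)|=|\Irrl(\N_G(P))|$. Navarro \cite{Na} predicted that these sets are
isomorphic as $\cH$-sets. Here $\cH=\cH_\ell$ is the group of automorphisms of
$\QQ^{\mathrm{ab}}$ that act on each finite group of $\ell'$-roots of unity as a
power of $\zeta\mapsto\zeta^\ell$.

Navarro, Sp\"ath and Vallejo \cite{NSV} reduced this prediction to a condition on
quasisimple groups, whose first half is the following.

\begin{cond}\label{cond}
There are an $\Aut(G)_P$-stable subgroup $M$ with $\N_G(P)\le M<G$ and a
bijection $\Irrl(G)\to\Irrl(M)$ that commutes with $\Aut(G)_P\times\cH$ and
preserves the underlying characters of $\Zent(G)$.
\end{cond}

Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor \cite{RSST} established this
condition in type $\mathrm A$, in a stronger form designed for later work on the
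second half. Our purpose is to simplify the proof of that result.

Let $q=p^m$, $\FF=\overline{\FF}_p$ and $\bG=\SL_n(\FF)$ with $n\ge2$. Let
$G=\bG^F=\SL_n(\epsilon q)$, where $\epsilon=\pm1$ and $\SL_n(-q)=\SU_n(q)$. Put
$\Lang(g)=g^{-1}F(g)$ and $\check G=\Lang^{-1}(\Zent(\bG))\le\bG$. Let $E$ be
the group generated by the field and graph automorphisms of $\check G$. For a
Sylow $d$-torus $\bS$ of $\bG$, where $d$ is the order of $q$ modulo $\ell$, set
\[
M=\N_G(\bS),\qquad \check M=\N_{\check G}(\bS),\qquad \wh M=\N_{GE}(\bS).
\]
If $\sigma\in\cH$ raises $p$th roots of unity to the power $k$, let
$\eta(\sigma)$ be the Jacobi symbol $\bigl(\frac kq\bigr)$, read as $1$ for even $q$.

\begin{theo}\label{main}
Let $\ell\ne p$ be an odd prime dividing $|G|$. For each $\sigma\in\cH$ choose
any $t_\sigma\in\check M$ with $\Lang(t_\sigma)=\eta(\sigma)^{n-1}$, and put
$B=\langle t_\sigma\sigma^{-1}\mid\sigma\in\cH\rangle\le\check M\times\cH$.
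\begin{enumerate}
\item[(a)] There is a bijection
$\Irr(\check G\mid\Irrl(G))\to\Irr(\check M\mid\Irrl(M))$ that commutes with
$\Irr(\check G/G)$ and $\check M\wh M\times\cH$, and preserves the underlying
characters of $\Zent(\check G)$.
\item[(b)] There are $\wh MB$-stable $\check M$-transversals in $\Irr(G)$ and in
$\Irr(M)$. Their members extend to their stabilizers in $GE$ and $\wh M$,
respectively, with $\Cent_E(G)$ in the kernel.
\item[(c)] There is an $\check M\wh M\times\cH$-equivariant bijection
$\Irrl(G)\to\Irrl(M)$ that preserves the underlying characters of $\Zent(G)$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
If moreover $G$ is quasisimple, then $G$ satisfies Condition~\ref{cond}.
\end{coro}

Together these statements give \cite[Cor.~C]{RSST}. That result is phrased
through hypotheses (i)--(vi) of \cite[Thm.~3.4]{RSST}, which we match with
Theorem~\ref{main} in Section~\ref{sec:end}.

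The existing proof has three parts. A bijection for $\GL_n(\epsilon q)$ comes
from Jordan decomposition and $d$-Harish-Chandra theory \cite{Ma,CS17}, and it
requires a Galois-equivariant extension map. The global transversal comes from
\cite{CS17} and a study of principal cocharacters of subsystem subgroups. The
extension map and the local transversal are the subject of a separate paper of
Petschick and Sp\"ath \cite{PS}. They construct extension maps for extended Weyl
groups, analyze characters of relative Weyl groups, and reduce to a ``doubly
regular'' case.

We obtain both transversals from one criterion (Section~\ref{sec:crit}): in each
orbit, select the character that occurs in a suitable invariant character. For
$G$ the invariant characters are Kawanaka's (Section~\ref{sec:glo}). For $M$ they
are induced from a group of signed permutation matrices (Section~\ref{sec:loc}).
As a result we never parametrize $\Irr(M)$. The bijection for
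$\GL_n(\epsilon q)$ is written down with cores and quotients
(Section~\ref{sec:bij}). The substantial external inputs for Theorem~\ref{main}
are the classical description of $\Irr(\GL_n(\epsilon q))$ and Kawanaka's
multiplicity one theorem. No result of \cite{RSST} or \cite{PS} is used.

Several of the ideas are borrowed. Selecting characters of $G$ by Kawanaka's
theorem goes back to Asai, Shoji and Bonnaf\'e (see \cite{Bo}), and Cabanes and
Sp\"ath \cite[\S4]{CS17} used it to control stabilizers and extensions. The
Galois action on Kawanaka's characters appears in \cite{SFT}, and the correction
of $\sigma$ by $t_\sigma$ is from \cite{RSST}. Correspondences built from cores
and quotients go back to \cite{Ol,FS,MO}. Our group of signed permutations is a
form of the extended Weyl group used in \cite{CS17,PS}. To our knowledge, the new
point is that the multiplicity one method also works for $M$.

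Section~\ref{sec:other} is independent of the rest. It makes a smaller
simplification to the conditional theorem \cite[Thm.~B]{RSST} for arbitrary types,
by removing its computer calculations. We do not treat the results of \cite{RSST}
on character triples and on extensions of unipotent characters.

\section{Preliminaries on the groups and the Galois automorphisms}

\subsection{The groups}

Put $x=\epsilon q$, $Z_j=\{y\in\FF^\times\mid y^{x^j}=y\}$ and $Z=Z_1$. We
identify scalars with scalar matrices. Let $D$ be the \emph{free} abelian group on
$F_p$ and $\gamma$. It acts on $\GL_n(\FF)$, with $F_p$ raising entries to the
$p$th power and $\gamma$ acting as inverse transpose. Put $F_0=F_p^m$ if
$\epsilon=1$, and $F_0=\gamma F_p^m$ otherwise.

For $F$ in the coset $\bG F_0\subseteq\bG\rtimes D$, let $G$, $\wt G$ and $G^+$ be
the centralizers of $F$ in $\bG$, $\GL_n(\FF)$ and $\bG\rtimes D$. By Lang's
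theorem all elements of this coset are $\bG$-conjugate. We may therefore choose
$F$ afresh in each argument. In particular $G^+/G\cong D$. Let $\wt M$ and $M^+$
be the normalizers of $\bS$ in $\wt G$ and $G^+$.

Let $J_n\in\SL_n(\FF_p)$ be antidiagonal with entries $1,-1,1,\dots$. The graph
automorphism is induced by $J_n\gamma$, and for the standard choice of $F$ we have
$G^+=G\rtimes\langle F_p,J_n\gamma\rangle$. The kernel $D_0$ of the action of
$\langle F_p,J_n\gamma\rangle$ on $G$ is central in $G^+$ and meets $G$
trivially, and
\begin{equation}\label{eq:cover}
G^+/D_0=GE/\Cent_E(G),\qquad M^+/D_0=\wh M/\Cent_E(G).
\end{equation}

Let $X\in\{G,M\}$. The determinant identifies $\wt X/X$ with the cyclic group $Z$,
so $\Irr(Z)$ acts on $\Irr(\wt X)$ by multiplication. By Clifford theory, its
orbits correspond to the $\wt X$-orbits in $\Irr(X)$. If $\wt\chi$ has stabilizer
$I\le\Irr(Z)$, then $\wt\chi|_X$ is the sum of an orbit of length $|I|$, whose
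members have stabilizer $\bigcap_{\omega\in I}\ker(\omega\circ\det)$. We write
$\chi^t(g)=\chi(tgt^{-1})$.

\subsection{The Galois automorphisms}

Let $e$ be the order of $x$ modulo $\ell$. Since $e\mid\ell-1$, the group $\cH$
fixes all $e$th roots of unity. Fix a generator $\delta$ of $Z$. For
$\sigma\in\cH$, choose a power $k$ of $\ell$ such that $\sigma$ raises $4ep$th
roots of unity to the power $k$, and put
\[
\delta_\sigma=(-1)^{(k-1)/2}\,\delta^{(k-1)/e}\in Z.
\]

\begin{lem}\label{lem:rec}
If $y\in\FF$ and $y^2=\delta_\sigma$, then $y^{x-1}=\eta(\sigma)$. Hence
$y^{n-1}t_\sigma$ lies in $\wt M$ and has determinant $\delta_\sigma^{\binom n2}$.
\end{lem}

\begin{proof}
For even $q$ we have $y\in Z$. Let $q$ be odd. As $x$ has order $e$ modulo $\ell$,
we have $\bigl(\frac x\ell\bigr)=(-1)^{(\ell-1)/e}$, and so
$\bigl(\frac xk\bigr)=(-1)^{(k-1)/e}$. Quadratic reciprocity gives
\[
\eta(\sigma)=(-1)^{(k-1)(x-1)/4}(-1)^{(k-1)/e}=\delta_\sigma^{(x-1)/2}=y^{x-1}.
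\]
The last assertion follows because $F(y)=y^x$.
\end{proof}

\section{A criterion}\label{sec:crit}

\begin{defi}
Let $X\in\{G,M\}$. A character $\Gamma$ of $X$ is a \emph{test character} if
\begin{enumerate}
\item[(T1)] a representation affording $\Gamma$ extends to $X^+$, and
\item[(T2)] for each $\sigma\in\cH$ we have $\Gamma^\sigma=\Gamma^t$ for some, hence
every, $t\in\wt X$ of determinant $\delta_\sigma^{\binom n2}$.
\end{enumerate}
We say that $X$ has \emph{enough test characters} if for every
$\wt\chi\in\Irr(\wt X)$ some test character $\Gamma$ satisfies
$\langle\wt\chi|_X,\Gamma\rangle=1$.
\end{defi}

\begin{prop}\label{prop:crit}
Suppose that $G$ and $M$ have enough test characters, and that there is a bijection
\[
\wt\Omega\colon\Irr(\wt G\mid\Irrl(G))\longrightarrow\Irr(\wt M\mid\Irrl(M))
\]
that commutes with $\Irr(Z)$, $M^+$ and $\cH$ and preserves the underlying
characters of the scalar group $Z$. Then Theorem~\ref{main} holds.
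\end{prop}

\begin{proof}
(b) Fix a list $\Gamma_1,\Gamma_2,\dots$ of enough test characters of $X$. Given
an $\wt X$-orbit in $\Irr(X)$, take the first $\Gamma_i$ that has inner product $1$
with the orbit sum, and select the member $\chi$ of the orbit that occurs in
$\Gamma_i$. The groups $X^+$ and $B$ fix every $\Gamma_i$, by (T1), (T2) and
Lemma~\ref{lem:rec}. Hence they stabilize the resulting transversal.

In a representation of $X^+$ extending $\Gamma_i$, the $\chi$-isotypic subspace
affords an extension of $\chi$ to $X^+_\chi$. The central subgroup $D_0$ acts on it
by a linear character. This character extends to the abelian group $X^+_\chi/X$,
in which $D_0$ embeds, so after a twist $D_0$ acts trivially. Now apply
\eqref{eq:cover}.

(c) Let $\chi\in\Irrl(G)$ be selected, let $\wt\chi$ lie over it, and let $\psi$ be
the selected constituent of $\wt\Omega(\wt\chi)|_M$. Since $\wt\Omega$ commutes
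with $\Irr(Z)$, the map $\chi\mapsto\psi$ is a well-defined bijection between the
selected characters of $\ell'$-degree, and $\wt M_\chi=\wt M_\psi$. Extend it by
$\chi^g\mapsto\psi^g$ for $g\in\wt M$. The result preserves central characters and
commutes with $\wt M$, $M^+$ and $B$. These groups generate the action of
$\check M\wh M\times\cH$.

(a) Put $Y=\{y\in\FF^\times\mid y^n\in Z\}$. Both $\wt GY$ and $\check GY$ consist
of the $g\in\GL_n(\FF)$ with $\Lang(g)\in\Zent(\bG)$. So they are equal, and
$\wt MY=\check MY$. Extend $\wt\Omega$ to these central products by
$\wt\chi\cdot\nu\mapsto\wt\Omega(\wt\chi)\cdot\nu$, where $\nu\in\Irr(Y)$ extends
the central character of $\wt\chi$. This map commutes with $M^+$, $\cH$ and
$\Irr(\wt GY/G)$. Restriction identifies $\Irr(\check G)$ with the set of
$\Irr(\check GY/\check G)$-orbits in $\Irr(\check GY)$, and likewise for
$\check M$. So the map descends to the required bijection.
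\end{proof}

\section{Constructing an equivariant bijection}\label{sec:bij}

\subsection{Characters of $\wt G$}

Let $\Theta$ be the direct limit of the groups $\Irr(Z_j)$ under composition with
the norm maps. The letter $f$ will denote an orbit of $\theta\mapsto\theta^x$ on
$\Theta$, with representative $\theta_f\in\Irr(Z_{|f|})$.

We recall the parametrization of Green and Lusztig--Srinivasan
(\cite{LS}, \cite[\S1]{FS}). The irreducible characters $\chi_\mu$ of $\wt G$ are
labelled by the partition-valued functions $\mu$ with $\sum_f|f|\,|\mu(f)|=n$. Let
$\phi_\mu$ be the character of $W=\prod_f\Sym_{|\mu(f)|}$ with the same label. Then
\[
\chi_\mu=\pm\frac1{|W|}\sum_{w\in W}\phi_\mu(w)\,R_{T_w}^{\wt G}(\theta_w),
\]
where each $j$-cycle of $w$ in the factor $f$ contributes a factor $Z_{j|f|}$ to the
torus $T_w$, carrying the character $\theta_f$ composed with the norm. Up to sign
and a power of $q$, the degree of $\chi_\mu$ is
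\begin{equation}\label{eq:deg}
\prod_{i=1}^n(x^i-1)\Big/\prod_f\prod_h(x^{|f|h}-1),
\end{equation}
where $h$ runs over the hook lengths of $\mu(f)$.

The first formula shows that $\omega\in\Irr(Z)$, $F_p$, $\gamma$ and
$\sigma\in\cH$ act on labels by moving the orbits $f$, through the maps
\begin{equation}\label{eq:act}
\theta\mapsto\theta\omega,\qquad\theta\mapsto\theta^p,\qquad
\theta\mapsto\theta^{-1},\qquad\theta\mapsto\sigma\circ\theta.
\end{equation}
It also shows that $z\in Z$ acts in $\chi_\mu$ as $\prod_f\theta_f(z)^{|\mu(f)|}$.

\subsection{Characters of $\wt M$}\label{sec:model}

Write $n=ae+r$ with $0\le r<e$. Here $a\ge1$, as $\ell$ divides $|G|$. Let
$c\in\SL_e(\FF_p)$ send each standard basis vector to the next, and the last to
$(-1)^{e-1}$ times the first. Then $c^e=(-1)^{e-1}$. Take
\[
F=\diag(c,\dots,c,1_r)\,F_0 .
\]
The $cF_0$-fixed diagonal matrices of size $e$ form the group
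\[
T=\{\diag(y,y^x,\dots,y^{x^{e-1}})\mid y\in Z_e\}\cong Z_e.
\]
Put $K=T\langle c\rangle$. Since $\Phi_d(q)=\pm\Phi_e(x)$ as polynomials in $q$, the
diagonal torus contains a Sylow $d$-torus $\bS$. Its normalizer in $\GL_n(\FF)$ is
the product of the monomial group of degree $ae$ and $\GL_r(\FF)$; see
\cite[Ex.~3.5.14]{GM}. As $D$ fixes all signed permutation matrices, we get
\[
\wt M=(K\wr\Sym_a)\times\GL_r(x),\qquad M^+=M\rtimes D .
\]

For $j\mid e$ put $K_j=T\langle c^j\rangle$. This group preserves the span of the
basis vectors in each residue class modulo $j$. Let $\Delta_j$ be its determinant on
the first of these spans. As $K_j$ is fixed by $cF_0$, its determinants on the
others are the $\Delta_j^{x^i}$. So $\Delta_j$ takes values in $Z_j$, and its norm
to $Z$ is $\det$. Moreover $\Delta_j|_T$ is the norm $Z_e\to Z_j$, and
$\Delta_j(c^j)=\pm1$. By Clifford theory, the irreducible characters of $K$ are
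\[
\xi_{f,\kappa}=\Ind_{K_j}^K\bigl((\theta_f\circ\Delta_j)\,\kappa\bigr),
\qquad j=|f|\text{ dividing }e,\quad\kappa\in\Irr(K_j/T).
\]
Conjugation by $c$ shows that the choice of $\theta_f\in f$ is immaterial. The groups
$\Irr(Z)$, $D$ and $\cH$ act on $f$ by \eqref{eq:act} and leave $\kappa$ unchanged.
For $\cH$ this holds because $\kappa^e=1$. A scalar $z\in Z$ acts as
$\theta_f(z)^{e/|f|}$.

Now let $A$ be any subgroup of $K$ containing $-1$. The irreducible characters
$\psi_\nu$ of $A\wr\Sym_a$ are labelled by the partition-valued functions $\nu$ on
$\Irr(A)$ of total size $a$. We use the following normalization. For $\xi$ afforded
by $R$, let $A\wr\Sym_{|\nu(\xi)|}$ act as usual on the tensor product of
$R^{\otimes|\nu(\xi)|}$ with the Specht module of $\nu(\xi)$, and
\emph{twist by the sign character if $-1$ acts nontrivially on $R$}. Then
$\psi_\nu$ is induced from the outer product of these modules.

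A transposition of two blocks has the same determinant as $-1\in A$. So with this
normalization, multiplication by $\omega\circ\det$ only moves the arguments $\xi$ of
$\nu$ and does not transpose any partition. For $A=K$, the groups $D$ and $\cH$ also
act by moving the arguments.

\subsection{The bijection $\wt\Omega$}

\begin{thm}\label{thm:bij}
There is a bijection $\wt\Omega$ as in Proposition~\ref{prop:crit}.
\end{thm}

\begin{proof}
For each $j\mid e$ fix an ordering of the $e/j$ characters of $K_j/T$. Define
$\Psi\colon\Irr(\wt M)\to\Irr(\wt G)$ by $\psi_\nu\boxtimes\chi_\rho\mapsto\chi_\mu$,
with $\mu$ as follows. If $|f|\nmid e$, put $\mu(f)=\rho(f)$. Otherwise let $\mu(f)$
be the partition with $(e/|f|)$-core $\rho(f)$ and $(e/|f|)$-quotient
$(\nu(\xi_{f,\kappa}))_\kappa$. Here $\rho(f)$ is a core because
$|f|\,|\rho(f)|\le r<e$.

By the descriptions above, $\Psi$ is injective, preserves central characters, and
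commutes with $\Irr(Z)$, $D$ and $\cH$. In particular, corresponding characters have
the same stabilizer $I\le\Irr(Z)$. It remains to compare degrees.

Let $v$ be the $\ell$-adic valuation and $v_0=v(x^e-1)$. As $\ell$ is odd, $v(x^i-1)$
equals $v_0+v(i)$ if $e\mid i$, and is $0$ otherwise. For an arbitrary label $\mu$,
write $\operatorname{lcm}(e,|f|)=|f|e_f=ej_f$. Let $w_f$ be the size of the
$e_f$-quotient of $\mu(f)$, let $H_f$ be the product of the hook lengths of this
quotient, and put $w=\sum_fw_f$. The hook lengths of $\mu(f)$ divisible by $e_f$ are
$e_f$ times those of the quotient. So \eqref{eq:deg} gives
\begin{equation}\label{eq:val}
v(\chi_\mu(1))=(a-w)v_0+v\Bigl(a!\Big/\prod_fj_f^{w_f}H_f\Bigr).
\end{equation}
From $\sum_f|f|e_fw_f\le n$ we get $\sum_fj_fw_f\le a$. Since $H_f\mid w_f!$ and
$j_f^{w_f}w_f!\mid(j_fw_f)!$, the fraction in \eqref{eq:val} is an integer.

Suppose $w=a$. Then $j_f=1$, that is, $|f|$ divides $e$, whenever $w_f>0$. Taking
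cores and quotients shows that $\chi_\mu=\Psi(\psi_\nu\boxtimes\chi_\rho)$ for some
$\nu,\rho$. Conversely, every character in the image of $\Psi$ has $w=a$. The degrees
$\xi_{f,\kappa}(1)$ and $\chi_\rho(1)$ are prime to $\ell$, so
\[
v(\psi_\nu(1)\chi_\rho(1))=v\Bigl(a!\Big/\prod_fH_f\Bigr)=v(\chi_\mu(1)).
\]
Dividing by $|I|$, we see that the constituents on $M$ have $\ell'$-degree exactly
when those on $G$ do.

Suppose $w<a$. We claim that $v(|I|)<(a-w)v_0$, so that $\chi_\mu$ lies over no member
of $\Irrl(G)$. If $e>1$, then $\ell\nmid|Z|$. If $e=1$, then $v(|I|)\le v_0$, so only
the case $a-w=1$ remains. Here $a-w=\sum_f(|f|-1)|\mu(f)|$. Thus the support of $\mu$
contains exactly one orbit of length $2$. The group $I$ acts freely on it, so
$|I|\le2$, which proves the claim.

Hence $\Psi^{-1}$ restricts to the required bijection.
\end{proof}

\section{The global transversal}\label{sec:glo}

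Let $\pi=(n_1,n_2,\dots)$ be a partition of $n$ and put
$\gamma_\pi=\diag(J_{n_1},J_{n_2},\dots)\gamma$. Take $F=F_p^m$ or
$F=\gamma_\pi F_p^m$ according to $\epsilon$, so that
$G^+=G\rtimes\langle F_p,\gamma_\pi\rangle$. Let $\lambda(z)$ be the diagonal matrix
with $i$th block $\diag(z^{n_i-1},z^{n_i-3},\dots,z^{1-n_i})$. It is fixed by
$\gamma_\pi$. Let $\mathfrak g_j$ be the space of matrices of weight $j$ under
conjugation by $\lambda$, and for $j\geq1$ put
$U_j=(1+\bigoplus_{i\ge j}\mathfrak g_i)^F$.

For $u\in U_2$, let $\tau(u)$ be the sum of the superdiagonal entries of its diagonal
blocks. Then $\tau$ is additive, $\tau(F_p(u))=\tau(u)^p$ and
$\tau(\gamma_\pi(u))=\tau(u)$. So $\tau$ takes values in $\FF_q$. For a primitive
$p$th root of unity $\zeta_p$, the formula
\[
\varphi(u)=\zeta_p^{\operatorname{Tr}_{\FF_q/\FF_p}\tau(u)}
\]
defines a linear character of $U_2$ fixed by $F_p$ and $\gamma_\pi$.

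This is Kawanaka's character for the nilpotent Jordan matrix of type $\pi$. By
\cite[\S1.3]{Ka} there is a unique irreducible representation $R$ of $U_1$ over
$\varphi$, and it has degree $|U_1:U_2|^{1/2}$. Let $\Gamma_\pi$ be the character of
$\Ind_{U_1}^GR$. Then $\Ind_G^{\wt G}\Gamma_\pi$ is the generalized Gelfand--Graev
character of type $\pi$. The next result holds for all $p$ and $q$; see also
\cite[\S4.2]{CS17}.

\begin{thm}[{Kawanaka \cite[3.2.18(iii), 3.2.24(i)]{Ka}}]\label{thm:kaw}
Every irreducible character of $\wt G$ occurs with multiplicity one in
$\Ind_G^{\wt G}\Gamma_\pi$ for some $\pi$.
\end{thm}

\begin{prop}\label{prop:glo}
Each $\Gamma_\pi$ is a test character. Hence $G$ has enough test characters.
\end{prop}

\begin{proof}
For (T1) it suffices to extend $R$ to $U_1\rtimes\langle F_p,\gamma_\pi\rangle$ and
induce. So we need commuting operators $A$ and $A'$ that implement $F_p$ and
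$\gamma_\pi$ on $R$. Each exists separately, by the uniqueness of $R$. If
$\epsilon=-1$, take $A'=A^{-m}$.

If $\epsilon=1$, the elements $1+N$ with $N\in\mathfrak g_1(\FF_q)$ represent
$U_1/U_2$, so the operators $R(1+N)$ form a basis of the full matrix algebra.
Conjugation by $A$ permutes this basis and fixes $R(1)$. Therefore
$\operatorname{tr}(A)\operatorname{tr}(A^{-1})\ne0$. By Schur's lemma $A'AA'^{-1}$ is a
scalar multiple of $A$, and taking traces shows that the scalar is $1$.

For (T2), choose $y,z\in\FF$ with $y^2=\delta_\sigma$ and $z^2=k$. Then
$z^{q-1}=\eta(\sigma)=y^{x-1}$, by Euler's criterion and Lemma~\ref{lem:rec}. Put
\[
t=\lambda(z)\cdot\diag(y^{b_1}1_{n_1},y^{b_2}1_{n_2},\dots),\qquad
b_i=n_i-1+2\sum_{j>i}n_j .
\]
On the $i$th block, $F$ multiplies both factors by $\eta(\sigma)^{n_i-1}$. Thus
$t\in\wt G$, and $\det t=y^{n(n-1)}=\delta_\sigma^{\binom n2}$. Also $t$ normalizes
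$U_1$ and $U_2$, and $\tau(tut^{-1})=k\tau(u)$. Hence $\varphi^t=\varphi^\sigma$, and
so $\Gamma_\pi^t=\Gamma_\pi^\sigma$.
\end{proof}

\section{The local transversal}\label{sec:loc}

We return to the notation of Section~\ref{sec:model}. Put
\[
n'=ae,\qquad C=\langle c,-1\rangle\le K,\qquad
\wt V=C\wr\Sym_a,\qquad V=\wt V\cap\SL_{n'}(\FF).
\]
The group $D$ centralizes $\wt V$. We have $V=\wt V$ unless $q$ and $e$ are both odd.
In that case $V$ has index $2$, and we write $\iota$ for the determinant, viewed as a
character with values $\pm1$.

\subsection{Test characters of $M$}

\begin{lem}\label{lem:one}
For every $\psi\in\Irr(K\wr\Sym_a)$ there is $\phi\in\Irr(V)$ with
$\langle\psi|_V,\phi\rangle=1$.
\end{lem}

\begin{proof}
Each $\xi\in\Irr(K)$ is induced from a linear character of some $K_j$. Since
$K=K_jC$ and $C$ is abelian, $\xi|_C$ is multiplicity free.

Take a set $\mathsf X_\alpha$ of $a$ variables for each $\alpha\in\Irr(C)$. Encode
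characters of $\wt V$ additively as polynomials, sending the irreducible character
with label $\nu'$ to the product of Schur polynomials
$\prod_\alpha s_{\nu'(\alpha)}(\mathsf X_\alpha)$; see \cite[I, App.~B]{Mac}. For
$\psi=\psi_\nu$, the restriction $\psi|_{\wt V}$ is encoded by
\[
Q=\prod_{\xi\in\Irr(K)}s_{\nu(\xi)}(\mathsf X^\xi),\qquad
\mathsf X^\xi=\bigcup_{\alpha\text{ in }\xi|_C}\mathsf X_\alpha .
\]
Indeed, induction from Young subgroups commutes with this restriction and corresponds
to multiplication. For a single $\xi$, decomposing the tensor power into weight spaces
for the base group gives the Littlewood--Richardson expansion of
$s_{\nu(\xi)}(\mathsf X^\xi)$. The sign twists agree, since each $\alpha$ in $\xi|_C$
has $\alpha(-1)=\xi(-1)/\xi(1)$.

Order the variables in any way, and order monomials lexicographically. Schur
polynomials have nonnegative coefficients and leading coefficient $1$. So $Q$ has
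leading coefficient $1$. Hence exactly one constituent $\wt\phi$ of $\psi|_{\wt V}$
contains the leading monomial of $Q$, and it has multiplicity one. This finishes the
proof if $V=\wt V$.

Otherwise, call the variables in $\mathsf X_\alpha$ even or odd according as
$\alpha(-1)=1$ or $-1$. Multiplication by $\iota$ interchanges $\mathsf X_\alpha$ with
$\mathsf X_{\iota\alpha}$, and hence even with odd variables. Choose the ordering so
that this bijection from even to odd variables is increasing. We have $Q=Q_+Q_-$, with
$Q_+$ in the even and $Q_-$ in the odd variables. Let $\mathsf m_\pm$ be the leading
monomial of $Q_\pm$.

Suppose that $\iota\wt\phi$ also occurs in $\psi|_{\wt V}$. Then
$\iota(\mathsf m_-)\iota(\mathsf m_+)$ occurs in $Q$, so
$\iota(\mathsf m_-)\le\mathsf m_+$ and $\iota(\mathsf m_+)\le\mathsf m_-$. Applying
$\iota$ to the second inequality shows that both are equalities. Thus $\iota\wt\phi$
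contains the leading monomial of $Q$, and $\iota\wt\phi=\wt\phi$.

Finally let $\phi\in\Irr(V)$ lie under $\wt\phi$. Then $\Ind_V^{\wt V}\phi$ is
$\wt\phi$ if $\iota\wt\phi=\wt\phi$, and $\wt\phi+\iota\wt\phi$ otherwise. In both
cases its inner product with $\psi|_{\wt V}$ is $1$.
\end{proof}

\begin{lem}\label{lem:gal}
For $\phi\in\Irr(V)$ and $\sigma\in\cH$ there is $t\in K\wr\Sym_a$ normalizing $V$
such that $\phi^\sigma=\phi^t$ and $\det t=\delta_\sigma^{\binom{n'}2}$.
\end{lem}

\begin{proof}
We may multiply $t$ by scalars in $Z$, so the determinant matters only modulo $n'$th
powers in $Z$. Consequently $\delta_\sigma$ matters only modulo squares. Note that
$\sigma$ acts on the labels of $\Irr(\wt V)$ through $\alpha\mapsto\alpha^k$.

\emph{Case 1: $q$ is even.} Here $|C|=e$, so $\phi^\sigma=\phi$. Every element of $Z$
is a square, and we take $t=1$.

\emph{Case 2: $q$ is odd and $e$ is even.} Here $C=\langle c\rangle$ and $V=\wt V$.
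Write $k=1+ej$, so that $c^k=(-1)^jc$. Choose $y$ with $y^2=\delta$. Then $y^x=-y$, so
$u=\diag(y,-y,\dots,y,-y)$ lies in $T$, and $ucu^{-1}=-c$. Thus
$t=\diag(u,\dots,u)^j$ centralizes $\Sym_a$ and acts on $C^a$ as the $k$th power map.
Hence $\phi^t=\phi^\sigma$. Since $(e/2)^2\equiv e/2\pmod2$, we have
\[
\det t=(-\delta)^{jae/2}=\bigl((-1)^{je/2}\delta^j\bigr)^{ae/2}=\delta_\sigma^{n'/2}.
\]
This suffices, as $n'/2\equiv\binom{n'}2\pmod{n'}$.

\emph{Case 3: $q$ and $e$ are odd.} Now $k\equiv1\pmod{2e}$. So $\sigma$ fixes the
characters of every group $C\wr\Sym_b$, and $\delta_\sigma$ equals $(-1)^{(k-1)/2}$
modulo squares. Take any $t\in\wt V$ of determinant $(-1)^{\binom{n'}2(k-1)/2}$. If
$\phi$ extends to $\wt V$, then both $\sigma$ and $t$ fix it.

Otherwise $\phi$ is one of the two constituents of $\wt\phi|_V$ for some
$\wt\phi=\iota\wt\phi\in\Irr(\wt V)$. Separating the even and odd parts of its label
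shows that $a=2b$ and that $\wt\phi$ is induced from a representation
$R\boxtimes\iota R$ of $(C\wr\Sym_b)^2$. So $\wt\phi|_V$ is induced from the
representation
\[
(g,h)\mapsto\iota(h)\,R(g)\otimes R(h)
\quad\text{of}\quad U=\{(g,h)\mid\iota(g)=\iota(h)\}.
\]
The block matrix $s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in V$
conjugates $(g,h)$ to $(h,g)$, and $s^2=-1$ acts as $(-1)^{be}=(-1)^b$. Hence the
representation extends to $U\langle s\rangle$ in two ways, with $s$ acting as
$\pm(\sqrt{-1})^{b}$ times the flip of the tensor factors. These extensions induce to
the two constituents of $\wt\phi|_V$.

The character of $R$ is $\sigma$-fixed, so $\sigma$ interchanges the two constituents
exactly when it moves $(\sqrt{-1})^{b}$, that is, when $b(k-1)/2$ is odd. As
$\binom{n'}2\equiv b\pmod2$, this happens exactly when $t\notin V$, which is when $t$
interchanges them.
\end{proof}

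\begin{prop}\label{prop:loc}
The group $M$ has enough test characters.
\end{prop}

\begin{proof}
Let $\psi\boxtimes\chi\in\Irr(\wt M)$ and put $G_r=\SL_r(x)$. Choose $\phi$ for $\psi$
by Lemma~\ref{lem:one}. Choose a test character $\Gamma'$ of $G_r$ with
$\langle\chi|_{G_r},\Gamma'\rangle=1$ by Proposition~\ref{prop:glo}, taking $\Gamma'=1$
if $r\le1$. By Frobenius reciprocity,
\[
\Gamma=\Ind_{V\times G_r}^M(\phi\boxtimes\Gamma')
\]
has inner product $1$ with $(\psi\boxtimes\chi)|_M$.

Since $D$ centralizes $V$ and $\Gamma'$ extends to $G_r\rtimes D$, the character
$\phi\boxtimes\Gamma'$ extends to $(V\times G_r)\rtimes D$. Inducing to $M\rtimes D$
gives (T1).

For (T2), take $t$ from Lemma~\ref{lem:gal} and $t'\in\GL_r(x)$ from (T2) for
$\Gamma'$. The element $\diag(\delta_\sigma^rt,t')\in\wt M$ acts on $\Gamma$ as
$\sigma$ does. Its determinant is $\delta_\sigma$ raised to the power
$n'r+\binom{n'}2+\binom r2=\binom n2$.
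\end{proof}

\subsection{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{thm:bij} and Propositions~\ref{prop:glo} and~\ref{prop:loc} supply the
hypotheses of Proposition~\ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Thm.~5.14]{Ma} we can choose $\bS$ with $\N_G(P)\le M$, unless $n=\ell=3$ and
$x\equiv4,7\pmod9$. Suppose first that $\N_G(P)\le M$. The group $A=\check GE$ induces
all automorphisms of $G$ \cite[Thm.~2.5.1]{GLS}. Conjugacy of Sylow $d$-tori and the
Frattini argument give $A=G\,(\N_A(\bS)\cap\N_A(P))$. Hence $\N_A(P)\le\N_A(\bS)$, and
$\N_A(M)=\N_A(\bS)=\check M\wh M$. Also $M<G$, since $G$ is quasisimple. So
Theorem~\ref{main}(c) gives the condition.

The remaining groups are covered by a stronger result of Johansson \cite{Jo}, but a
direct argument is short. Here $\wt M=Z\wr\Sym_3$. Its characters over
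$\Irr_{3'}(M)$ lie over characters $(\theta,\theta\omega,\theta\omega^2)$ of the base
group with $\omega^3=1$. By Section~\ref{sec:bij}, the set $\Irr_{3'}(G)$ therefore
consists of the three unipotent characters and one $\wt G$-orbit of length $3$.

On the local side use $\N_G(P)\cong3^{1+2}{:}Q_8$, for which $\N_{\wt G}(P)$ induces
$\SL_2(3)$ on $P/\Zent(P)$; see \cite[\S4.6]{KL}. Its characters of $3'$-degree are
those of $3^2{:}Q_8$, of degrees $1,1,1,1,2,8$.

Thus both sets consist of three points fixed by $\operatorname{Out}(G)\times\cH$ and one
regular orbit of the group $\mathbb Z/3$ of outer diagonal automorphisms. The graph
automorphism inverts $\mathbb Z/3$, so it fixes exactly one point of this orbit. It is
central in $E\times\cH$, so all of $E\times\cH$ fixes that point. The two sets are
therefore isomorphic under $\operatorname{Out}(G)\times\cH$. All these characters are
trivial on $\Zent(G)=[P,P]$.
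\end{proof}

We finish by checking hypotheses (i)--(vi) of \cite[Thm.~3.4]{RSST}. Hypothesis (ii)
demands $\N_G(P)\le M<G$, so the exceptional groups above are set aside, as they are in
\cite{RSST}.
\begin{itemize}
\item Hypotheses (i)--(iii) ask that $\Cent_{\check GE}(G)=\Zent(\check G)\Cent_E(G)$,
that $M$ be $\N_{\check GE}(P)$-stable, that $\check G/G$ be abelian, and that
characters of $G$ and $M$ extend to their stabilizers in $\check G$ and $\check M$.
The first follows from \cite[Thm.~2.5.1]{GLS} and the second was shown above. The rest
hold because $\check G/G\cong\Zent(\bG)$ is cyclic.
\item Hypothesis (iv) asks for stable transversals with $\wh M$-equivariant extension
maps that agree on $\Cent_E(G)$. Use Theorem~\ref{main}(b), choosing an extension for
one member of each $\wh M$-orbit and conjugating.
\item Hypothesis (v) asks that $B$ stabilize the transversals and that
$\N_{\check GE}(P)B=\N_{\check GE}(P)\times\cH$. Lang's theorem lets us choose
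$t_\sigma\in\Cent_{\check G}(\bS)$. This element normalizes $\Cent_G(\bS)P$, so after
multiplication by an element of $\Cent_G(\bS)$ it normalizes $P$.
\item Hypothesis (vi) is Theorem~\ref{main}(a).
\end{itemize}

\section{Groups of other types}\label{sec:other}

Theorem~\ref{thm:bij} gives the conclusion of \cite[Thm.~B]{RSST} for
$\GL_n(\epsilon q)$ with no hypothesis. For arbitrary types we follow the argument of
\cite{RSST}, including its inspection of unipotent degrees. The change is that a
classical theorem of Benard, itself proved by classification, replaces the case analysis
and computer calculations for relative Weyl groups.

Let $\bG$ now be any simple simply connected group, with Frobenius map $F$ over $\FF_q$
and regular embedding $\bG\to\wt\bG$. Let $\ell\nmid q$ be odd. Define $d$, $\bS$, $M$,
$\wt M$ and $\wh M$ as before, and put $\wt C=\Cent_{\wt G}(\bS)$.

\begin{thm}
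Let $\cH'\le\cH$. Suppose that each $\xi\in\Irr(\wt C)$ lying under a member of
$\Irr(\wt M\mid\Irrl(M))$ has an extension $\Lambda(\xi)$ to $\wt M_\xi$, and that
$\Lambda$ commutes with $\Irr(\wt G/G)$, $\wh M$ and $\cH'$. Then there is a bijection
$\Irr(\wt G\mid\Irrl(G))\to\Irr(\wt M\mid\Irrl(M))$ that commutes with these groups and
preserves the underlying characters of $\Zent(\wt G)$.
\end{thm}

\begin{proof}
We may assume $\bS\ne1$. Let $\bS^*$ be a Sylow $d$-torus of the dual group $\wt\bG^*$.
For an $F$-fixed semisimple element $s$ centralizing $\bS^*$, put
$\mathbf H=\Cent_{\wt\bG^*}(s)$ and $\mathbf L=\Cent_{\mathbf H}(\bS^*)$.

By \cite[\S7]{Ma}, \cite[\S4]{CS13} and \cite[\S6]{CS17}, both sets are labelled by the
same classes of triples $(s,\lambda,\phi)$. Here $\lambda$ is a unipotent character of
$\mathbf L^F$, and $\phi$ is an irreducible character of
$W=\N_{\mathbf H^F}(\mathbf L,\lambda)/\mathbf L^F$. The global character has Jordan
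decomposition $(s,\rho)$, where $\rho$ has label $\phi$ in the $d$-Harish-Chandra series
of $(\mathbf L,\lambda)$. The degree polynomial of $\rho$ is prime to $\Phi_d$. The local
character is induced from $\Lambda(\xi)\phi$, where $\xi$ has Jordan decomposition
$(s,\lambda)$. These references show that matching the labels gives every assertion
except $\cH'$-equivariance.

By \cite{SV}, a Galois automorphism $\sigma$ sends $(s,\rho)$ to $(s^k,\rho^\sigma)$ and
$(s,\lambda)$ to $(s^k,\lambda^\sigma)$, if it raises $|\wt G|$th roots of unity to the
power $k$. As $s$ and $s^k$ have the same centralizer, it suffices to show that $\cH$
fixes $\phi$, $\lambda$ and $\rho$. Note that $\cH$ fixes a primitive $d$th root of
unity $\zeta_d$.

The group $W$ acts faithfully as a reflection group on the $\zeta_d$-eigenspace of
$q^{-1}F$ on the cocharacter space of $\bS^*$ (\cite{BMM}, \cite[\S3.5]{GM}). This
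eigenspace is defined over $\QQ(\zeta_d)$. Benard's theorem \cite{Be} says that the
traces of a finite reflection group generate a splitting field for it. So $\cH$ fixes
$\phi$.

Unipotent characters of classical groups and of ${}^3\mathrm D_4$ are rational valued
\cite[\S4.5]{GM}, so only exceptional factors matter. The derived group of the proper Levi
subgroup $\Cent_{\wt\bG^*}(\bS^*)$ has order polynomial prime to $\Phi_d$. An exceptional
factor of it would have type $\mathrm E_6$ or $\mathrm E_7$. This forces $\dim\bS\le2$
and $d\in\{1,2,3,4,6\}$, and then $\Phi_d$ divides the order of that factor. So there is
none. Hence $\lambda$ is rational, and $\Phi_d$ divides the order polynomial of each
exceptional factor of $\mathbf H$.

For such a factor, the irrational unipotent characters have field $\QQ(\zeta_j)$ with
$j\in\{3,4,5\}$, or $\QQ(\sqrt q)$, or $\QQ(\sqrt{-q})$
\cite[Table~1, Prop.~5.6]{Ge}. By \cite[\S13.9]{Ca}, their degree polynomials can be
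prime to $\Phi_d$ only if $j\mid d$, or $d$ is odd, or $d\equiv2\pmod4$, respectively. In
the last two cases $q$, respectively $-q$, has odd order modulo $\ell$ and so is a square
modulo $\ell$. In every case $\cH$ fixes the field, and hence fixes $\rho$.
\end{proof}

\end{document}
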